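\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\dg}{\dagger}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Qm}{\mathcal{Q}_\text{min}}

\begin{document}

\title{Minimizing the work cost of generalized thermal baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the work cost of a generalized thermal bath over all devices that reproduce it in real time for every machine. When the bath powers a closed finite-dimensional machine with $k$ unknown parameters for a time $t$, the work in excess of the delivered energy is at most $k\,k_BT\ln t+O(1)$. The coefficient $k$ is optimal in the worst case, at any finite bath temperature. It drops to $k/2$ for stationary machines, a value that is exact for vacuum baths acting on a qubit. For these, a memory of dimension $M$ reduces the wasted power to order $M^{-2/k}$, up to logarithms, and no further. In the single-bath amplifier, previously found to waste half of its work supply, the minimal waste is $\frac12k_BT\ln t+O(1)$ and the efficiency tends to one.
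\end{abstract}
\maketitle

\emph{Introduction.--}
A generalized thermal bath relaxes a working medium to a unitarily transformed thermal state. Such baths can drive an engine past the Carnot bound of the underlying temperatures, or without a second bath~\cite{scully,rossnagel,manzano,klaers}. Their value as a fuel depends on the work needed to provide them. Roulet obtained this work by trading the generalized bath for a thermal one and a drive~\cite{roulet}. His scheme dissipates heat at a constant rate, and in his example of a light amplifier half of the work is lost.

That cost belongs to one implementation, and the free-energy bound~\cite{horowitz} does not require the loss. Implementation-independent costs are known in other settings. A channel acting on many copies at once costs its thermodynamic capacity~\cite{fbb}, and the cost can be adapted to an unknown i.i.d.\ input~\cite{faist}. A bath, however, must hand back the working medium before receiving it again. For a single use, Aksak and Turgut characterized the heat released by erasures and by extremal channels~\cite{aksak}. For repeated use in real time, Douglas found the resources needed to serve the most demanding adaptive user, which grow linearly with time~\cite{douglas}. This leaves open what a bath costs when it powers an actual machine, whose Hamiltonian may be unknown to whoever provides the bath.

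Here we show that for closed machines the entire linear waste can be removed, with no change in the dynamics of any machine. What remains is logarithmic in time, and we determine its coefficient and the memory needed to benefit from it. The construction stores what the machine emits and compresses it before erasure. It borrows three ideas. The emission of a known system can be reabsorbed coherently~\cite{stannigel}, families of matrix product states span small spaces~\cite{navascues,bai}, and an unknown parameter costs a logarithm in universal coding~\cite{rissanen}. Coding, learning and memory have also been used to extract work from a stream of inputs~\cite{touzo,merhav,lumbreras,gerhold}. Our device faces the further constraint of applying a prescribed channel, whose outputs come back to it as inputs.

\emph{Operational equivalence.--}
We set $\hbar=1$ and $\beta=1/k_BT$, where $T>0$ is the temperature of the available thermal bath. Entropies $S$ are in nats. The working medium is finite dimensional. In the interaction picture, the bath to be provided is a generator
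\begin{equation}
\mathcal{L}[\rho]=\sum_i\Big(L_i\rho L_i^\dg-\tfrac12\{L_i^\dg L_i,\rho\}\Big)
\end{equation}
that relaxes every state to $\sigma=U\rho_{T_0}U^\dg$. The temperature $T_0\geq0$ of the thermal state $\rho_{T_0}$ may or may not equal $T$. We divide time into steps, $t=n\tau$. The bath then acts through the channel $\Phi=e^{\tau\mathcal{L}}$, with linearly independent Kraus operators $K_1,\dots,K_r$, and the master equation is recovered as $\tau\to0$.

A \emph{device} consists of a memory and one fresh ancilla per step, all finite dimensional and prepared independently. At each step it applies a unitary to the working medium, the memory and the current ancilla. We call it an \emph{emulator} if it is indistinguishable from repeated applications of $\Phi$, whatever the working medium is coupled to and whatever is done to it between steps. Performing the change of frame of Ref.~\cite{roulet} around each thermal step gives an emulator without memory.

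Each ancilla is reset after its step, and the memory is reset at the end. A register that went from $\omega$ to $\omega'$ is restored at the price of a heat
\begin{equation}\label{eq:reset}
\beta\mathcal{Q}=\Tr[\omega'\ell]-S(\omega),\qquad \Tr e^{-\ell}\leq1,
\end{equation}
where the Hermitian operator $\ell$ specifies the protocol and is fixed in advance. This describes all resets~\cite{aksak}. Indeed, heat is linear in $\omega'$, and Landauer's principle demands $\Tr[\omega'\ell]\geq S(\omega')$ for all $\omega'$, which is equivalent to the trace condition. Conversely, one can swap the register with a long chain of thermal systems whose states go from $e^{-\ell}/\Tr e^{-\ell}$ to $\omega$. This releases at most the heat~\eqref{eq:reset}, up to an arbitrarily small excess and reset error~\cite{reeb}, and we work in this ideal limit. A piece of the thermal bath used directly as an ancilla is covered by $\ell=-\ln\omega$, for which $\mathcal{Q}$ is its energy gain.

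As in Ref.~\cite{roulet}, work is supplied by classical drives. Since the device is restored, the first law gives
\begin{equation}\label{eq:first}
\mathcal{W}=\mathcal{E}+\mathcal{Q},
\end{equation}
where $\mathcal{E}$ is the energy that the bath steps deliver to the machine and $\mathcal{Q}$ is the total heat. All emulators have the same $\mathcal{E}$, so it remains to minimize $\mathcal{Q}$.

The machine $X$ comprises the working medium and any external system, and has total dimension $d$. It is closed, meaning that between bath steps it evolves with a Hamiltonian
\begin{equation}\label{eq:family}
H_\theta(s)=H_0(s)+\sum_{a=1}^k\theta_aG_a(s),\qquad\|G_a(s)\|\leq\nu .
\end{equation}
The time dependence allows it to exchange work with external fields. The designer of the emulator knows this family, but knows neither $\theta\in[-1,1]^k$ nor the initial state. We define $\Qm(t)$ as the infimum over emulators of the largest heat within the family. The emulator must still work for machines outside the family, although it may then cost more. Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $t$, nor on a small enough $\tau$ unless stated.

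Our lower bounds all start from one observation. Draw the machine from any prior on the family, and let $\Delta S_D$ be the entropy gained by the averaged state of the whole device $D$ before any reset. Equation~\eqref{eq:reset} and subadditivity give
\begin{equation}\label{eq:lower}
\beta\overline{\mathcal{Q}}\geq\Delta S_D
\end{equation}
for the averaged heat. For fixed $\theta$ the joint evolution is unitary, so $\Delta S_D\geq-\ln d$.

\emph{Work cost.--}
Consider the device that realizes each step by the isometry $\sum_iK_i\otimes\ket{i}$, using a blank $r$-level system $E$, and keeps all these systems as a record. It is an emulator. With $W_j(\theta)$ the propagator of the machine before step $j$, the joint evolution is
\begin{equation}
\Psi_n(\theta)=\sum_{i_1\dots i_n}K_{i_n}W_n\cdots K_{i_1}W_1\otimes\ket{i_1\dots i_n},
\end{equation}
which is an entire function of $\theta$. We will show that the record is nearly confined to a small subspace.

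Suppose that for each $\theta$ in the cube there is a real vector $u$ such that
\begin{equation}\label{eq:disc}
\|e^{iu\cdot z}\Psi_n(\theta+z)\|\leq\Lambda\quad\text{for all complex }|z_a|\leq\varrho .
\end{equation}
Cover the cube by $\lceil2/\varrho\rceil^k$ cells of side at most $\varrho$, with centers $\theta_c$. Let $\mathcal{S}_{n,p}\subset E^{\otimes n}$ be spanned by the vectors $\bra{x}\partial^\alpha\Psi_n(\theta_c)\ket{y}$, for all cells, all basis states $x,y$ of the machine and all derivatives of order $|\alpha|<p$. Then
\begin{equation}\label{eq:dim}
\dim\mathcal{S}_{n,p}\leq d^2\lceil2/\varrho\rceil^kp^k .
\end{equation}
For a point $\theta_c+z$ in a cell, the function $\zeta\mapsto e^{i\zeta u\cdot z}\Psi_n(\theta_c+\zeta z)$ is bounded by $\Lambda$ on $|\zeta|\leq2$. By Cauchy's estimate, its Taylor terms of order $p$ and higher sum to at most $2^{1-p}\Lambda$ in norm at $\zeta=1$. The lower terms map into $X\otimes\mathcal{S}_{n,p}$. For every $\theta$ and every initial state, we therefore have
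\begin{equation}\label{eq:leak}
\text{Prob}(\text{record outside }\mathcal{S}_{n,p})\leq4^{1-p}\Lambda^2 .
\end{equation}

Now erase the record with $\ell=\ln(2^{p+1}\dim\mathcal{S}_{n,p})$ on the part of $\mathcal{S}_{n,p}$ orthogonal to $\mathcal{S}_{n,p-1}$, for $p\geq1$. These shells contribute at most $1/2$ to $\Tr e^{-\ell}$. The remaining space is never occupied by the family, and is given a large $\ell$. Shell $p$ has weight at most $4^{2-p}\Lambda^2$, so summing over $p$ yields
\begin{equation}\label{eq:code}
\beta\Qm\leq k\ln\lceil2/\varrho\rceil+2\ln d+C(k+1)\Lambda^2
\end{equation}
with a numerical constant $C$.

An imaginary part of $\theta$ increases norms at a rate of at most $\nu\sum_a|\text{Im}\,\theta_a|$. Hence Eq.~\eqref{eq:disc} always holds with $u=0$, $\varrho=1/k\nu t$ and $\Lambda=e$. This gives our first result,
\begin{equation}\label{eq:main}
-\ln d\leq\beta\Qm(t)\leq k\ln\lceil2k\nu t\rceil+2\ln d+C(k+1).
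\end{equation}
It holds for every bath, every $H_0(s)$ and every step $\tau$, so it survives the continuum limit. In the long run, the minimal work per unit time is just the delivered power. For a known Hamiltonian, $k=0$, the record lies exactly in a space of dimension at most $d^2$, and $\beta\Qm\leq2\ln d$ at all times.

\emph{Optimality.--}
The logarithm in Eq.~\eqref{eq:main} cannot be improved for any generalized thermal bath, unless $\sigma$ is maximally mixed. Precisely, for each $\epsilon>0$ there is a dimension $d$ such that, for every large $t$, some family~\eqref{eq:family} of that dimension has
\begin{equation}\label{eq:opt}
\beta\Qm(t)\geq(1-\epsilon)\,k\ln(\nu t)-C .
\end{equation}
To prove this, we let the machine use the bath to prepare blank qubits and write the digits of $\theta$ on them.

The external system consists of a qubit $q$ and $m$ copies of the working medium, with total dimension $d_m$ for the copies. Using $H_0(s)$, the machine swaps each copy into the working medium, lets it relax and swaps it back. Whatever their initial state, the copies end up as close as desired to $\sigma^{\otimes m}$. For large $m$, nearly all the weight of this state lies in a subspace of dimension at most $d_m/2$. A fixed unitary on the copies and $q$ then leaves $q$ as close as desired to $\ket{+}$, as in algorithmic cooling~\cite{schulman}. This preparation takes a time independent of $t$.

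Take $\theta_1=\sum_{l=1}^Jb_l2^{-l}$ with independent uniform bits $b_l$. For $j=J,J-1,\dots,1$ in turn, the machine prepares $q$ and then switches on $G_1=\nu\sigma_z^{(q)}$ alone for a time $2^{j-1}\pi/\nu$. As in phase estimation~\cite{kitaev}, this rotates $q$ about $z$ by the angle
\begin{equation}
2^j\pi\theta_1=\pi b_j+\pi\sum_{l>j}2^{j-l}b_l\pmod{2\pi}.
\end{equation}
The rotation commutes with the bath steps, and nothing before it depends on $b_j$. Averaging over $b_j$ thus replaces it by the complete dephasing $\Delta$ of $q$. The entropy of the averaged state $\rho$ of $XD$ increases by
\begin{equation}
D(\rho\|\Delta\rho)\geq D(\rho_q\|\Delta\rho_q)\geq(1-\epsilon)\ln2 ,
\end{equation}
where we used the monotonicity of the relative entropy and chose the preparation accurate enough. All other operations are unitaries independent of $\theta$, and leave this entropy unchanged.

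The other parameters are read in the same way, one after another. With $J=\lfloor\log_2(\nu t/2\pi k)\rfloor$, the rotations take at most $t/2$ and the preparations take $O(\ln t)$. The machine can hold at most $\ln d$ of the entropy gained, so $\Delta S_D\geq(1-\epsilon)kJ\ln2-\ln d$. Equation~\eqref{eq:lower} then gives Eq.~\eqref{eq:opt}.

\emph{Stationary machines.--}
Machines that run in a steady state are cheaper. We call the family \emph{stationary} if $H_0$ and the $G_a$ are constant in the frame where $\mathcal{L}$ is constant, and if for each $\theta$ the master equation has a unique steady state $\rho_\theta$ that attracts all states.

Introduce the two-sided step~\cite{gammelmark}
\begin{equation}
\mathcal{T}_{\theta\theta'}[Y]=\Phi\big[e^{-i\tau H_\theta}Ye^{i\tau H_{\theta'}}\big],
\end{equation}
for which $\mathcal{T}^n_{\theta\theta'}[Y]=\Tr_{E^n}[\Psi_n(\theta)Y\Psi_n(\bar\theta')^\dg]$, the bar denoting complex conjugation. As $\tau\to0$, the map $\tau^{-1}\ln\mathcal{T}_{\theta\theta'}$ converges to
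\begin{equation}
\mathcal{G}_{\theta\theta'}[Y]=-iH_\theta Y+iYH_{\theta'}+\mathcal{L}[Y],
\end{equation}
uniformly on bounded sets of complex parameters. For real $\theta'=\theta$, zero is a simple eigenvalue of $\mathcal{G}$, and the rest of the spectrum has negative real part. We now use the compactness of the cube and analytic perturbation theory~\cite{kato}. On a fixed complex neighborhood of this diagonal, $\tau^{-1}\ln\mathcal{T}_{\theta\theta'}$ has a simple holomorphic eigenvalue $\lambda(\theta,\theta')$, separated from the others by a uniform gap in real part. It converges with its derivatives as $\tau\to0$, and the spectral decomposition gives
\begin{equation}\label{eq:spec}
\|\mathcal{T}^n_{\theta\theta'}\|\leq Ce^{t\,\text{Re}\,\lambda(\theta,\theta')}
\end{equation}
in the norm induced by the trace norm.

Trace preservation implies $\lambda(\theta,\theta)=0$, and taking adjoints implies $\overline{\lambda(\theta,\theta')}=\lambda(\bar\theta',\bar\theta)$. For real $\theta$ there is therefore a real vector $v$ with
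\begin{equation}\label{eq:taylor}
\lambda(\theta+z,\theta+w)=-iv\cdot(z-w)+O(|z|^2+|w|^2).
\end{equation}
Since $\|\Psi_n(\theta+z)\|^2\leq\|\mathcal{T}^n_{\theta+z,\theta+\bar z}\|$, we obtain
\begin{equation}\label{eq:gauss}
\|e^{itv\cdot z}\Psi_n(\theta+z)\|\leq Ce^{Ct|z|^2}
\end{equation}
for $|z|\leq c$. At large $t$, Eq.~\eqref{eq:disc} now holds with $\varrho=c/\sqrt{t}$ and a constant $\Lambda$. For any bath, Eq.~\eqref{eq:code} becomes
\begin{equation}\label{eq:half}
\beta\Qm(t)\leq\frac k2\ln t+C .
\end{equation}

The same eigenvalue tells us how much entropy the record contains. For a real displacement $\delta$, write $G=\sum_a\delta_aG_a$ and let the Hermitian operator $A$ solve $\mathcal{G}_{\theta\theta}^\dg[A]=G-\avg{G}$, with averages taken in $\rho_\theta$. In the limit $\tau\to0$, the second-order term of $\lambda(\theta+\delta,\theta)$ is $\avg{A(G-\avg{G})}$. We combine this with the identity
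\begin{equation*}
\mathcal{G}^\dg[A^2]-A\,\mathcal{G}^\dg[A]-\mathcal{G}^\dg[A]A=\sum_i[L_i,A]^\dg[L_i,A]
\end{equation*}
and with $\avg{\mathcal{G}^\dg[A^2]}=0$. The result is $\text{Re}\,\lambda=-F(\delta)/2+O(|\delta|^3)$, where
\begin{equation}\label{eq:fisher}
F(\delta)=\sum_i\big\langle[L_i,A]^\dg[L_i,A]\big\rangle .
\end{equation}
Up to a factor, this is the Fisher information rate of the output~\cite{gammelmark,guta}. We call the family \emph{identifiable} if $F$ is positive definite at some interior $\theta$. When $\rho_\theta$ has full rank, this fails only if some $G$ with $\delta\neq0$ equals a constant plus $i[H_\theta,A]$, with $A$ commuting with all the $L_i$.

For an identifiable family, $\text{Re}\,\lambda\leq-c|\theta-\theta'|^2$ on a small cube, for all small $\tau$. Let $\rho_E(\theta)$ be the state of the record. For pure initial states $\psi$ and $\psi'$, the overlap $\Tr[\rho_E(\theta)\rho_E(\theta')]$ is the squared Hilbert--Schmidt norm of $\mathcal{T}^n_{\theta\theta'}[\ketbra{\psi}{\psi'}]$. By Eq.~\eqref{eq:spec} it is at most $Ce^{-ct|\theta-\theta'|^2}$, and by linearity the same holds for mixed initial states. Integrating over a uniform prior on the small cube, we find that the averaged record obeys
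\begin{equation}\label{eq:record}
S(\overline{\rho}_E)\geq-\ln\Tr\overline{\rho}_E^{\,2}\geq\frac k2\ln t-C .
\end{equation}
This remains true if the initial state depends on $\theta$.

\emph{Vacuum baths.--}
For some baths no emulator can avoid keeping the record. Suppose that the products $K_i^\dg K_l$ are linearly independent, which means that $\Phi$ is an extremal channel~\cite{choi}. This is the case for every transformed vacuum bath on a qubit, $L=\sqrt\gamma\,U\sigma_-U^\dg$. Up to $U$, its Kraus operators are $\ketbra{g}{g}+e^{-\gamma\tau/2}\ketbra{e}{e}$ and $\sqrt{1-e^{-\gamma\tau}}\,\sigma_-$, whose four products span all operators.

We extend the single-use argument of Ref.~\cite{aksak} to devices with memory. Let $\omega$ be the initial state of an emulator. We claim that, on the support of $\omega$, its first $j$ steps amount to writing the record and then applying an isometry $J_j:\text{supp}\,\omega\otimes E^{\otimes j}\to D$ that does not depend on the machine.

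Assume this for $j-1$, and feed the emulator a fresh maximally mixed working medium at each of those steps. Because the $K_i$ are independent, the record has full rank, and the support of the device state is the whole range of $J_{j-1}$. The next unitary $V_j$ must apply $\Phi$ to a fresh input. Its matrix elements on that support are then linear combinations of the $K_i$, so that
\begin{equation}
V_j(1\otimes J_{j-1})=\sum_iK_i\otimes C_i
\end{equation}
for some operators $C_i$. The left side is an isometry, whence
\begin{equation*}
\sum_{il}K_i^\dg K_l\otimes C_i^\dg C_l=\sum_iK_i^\dg K_i\otimes1 .
\end{equation*}
Extremality forces $C_i^\dg C_l=\delta_{il}$. Thus $J_j=\sum_iC_i\otimes\bra{i}$ is an isometry, and the claim follows.

Every emulator therefore ends in the state $J_n(\omega\otimes\overline{\rho}_E)J_n^\dg$, and gains the entropy $S(\overline{\rho}_E)$. Conversely, the emulator that stores the record has worst-case heat $\inf_\ell\max\Tr[\overline{\rho}_E\ell]$, with the maximum over priors. The minimax theorem~\cite{sion} lets us exchange the two optimizations, and $\inf_\ell\Tr[\rho\ell]=S(\rho)$. Together with Eq.~\eqref{eq:lower}, this gives the exact cost
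\begin{equation}\label{eq:exact}
\beta\Qm=\max_\text{priors}S(\overline{\rho}_E).
\end{equation}
For a single machine and initial state, this is the entropy exchange~\cite{schumacher} of the whole run. For a stationary identifiable family, Eqs.~\eqref{eq:half} and \eqref{eq:record} now meet:
\begin{equation}\label{eq:law}
\mathcal{W}_\text{min}=\mathcal{E}+\frac k2\,k_BT\ln t+O(1),
\end{equation}
where the excess over $\mathcal{E}$ refers to the worst case in the family.

\emph{Finite memory.--}
So far the memory could be arbitrarily large. Let $\mathcal{P}_\text{min}(M)$ be the smallest worst-case value of $\limsup_{t\to\infty}\mathcal{Q}/t$ among emulators whose memory has dimension $M$. For a stationary identifiable family with $k\geq1$, an extremal step of fixed small $\tau$, and large $M$, we will show that
\begin{equation}\label{eq:memory}
c\,M^{-2/k}\leq\beta\mathcal{P}_\text{min}(M)\leq C\,M^{-2/k}\ln^2M .
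\end{equation}
The upper bound holds for every bath and every stationary family, with a constant that may depend on $\tau$.

For the upper bound, we work in blocks of duration $t=n\tau$ and compress the record as it arrives. Choose $\varrho=\sqrt{(\ln n)/t}$, so that Eq.~\eqref{eq:gauss} gives $\Lambda\leq n^C$. An order $p$ proportional to $\ln n$ then makes the probability~\eqref{eq:leak} smaller than $n^{-2}$. By Eq.~\eqref{eq:dim}, the spaces $\mathcal{S}_{j,p}$ with $j\leq n$ have dimension at most $C(t\ln n)^{k/2}$. They fit into the memory, with one extra flag state, for $t=cM^{2/k}/\ln M$. The product rule also gives
\begin{equation}\label{eq:nest}
\mathcal{S}_{j,p}\subset\mathcal{S}_{j-1,p}\otimes E .
\end{equation}

At step $j$ the device writes $E$, which is part of a blank ancilla of dimension $2Mr$. It then applies a unitary to the memory and the ancilla alone. This unitary stores $\mathcal{S}_{j,p}$ in the memory and leaves the ancilla blank. It sends all orthogonal states of the memory and $E$, including those already flagged, to the flag state together with nonblank ancilla states. The working medium only ever meets a blank $E$, so this is an emulator for all machines.

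By Eq.~\eqref{eq:nest}, the flag is raised during the block with the probability~\eqref{eq:leak}. We reset each ancilla with $\ell=-\ln(1-1/n)$ on the blank state and $\ell=\ln(2nMr)$ elsewhere. At the end of the block we swap the memory into a blank ancilla and erase it with $\ell=\ln M$. The heat per block is at most
\begin{equation*}
k_BT\big[2+n^{-1}\ln(2nMr)+\ln M\big],
\end{equation*}
and dividing by $t$ gives the upper bound. For $k=0$ the flag is never raised, and $M=d^2+1$ already gives zero wasted power.

For the lower bound, take any emulator and the prior of Eq.~\eqref{eq:record}, and cut time into blocks of duration $t$. Let $R$ and $R'$ denote the memory before and after a block, and let $E$ now denote the record of that block. Whatever the machine, the state of $R$ is supported within the state produced by maximally mixed inputs, as one sees by induction on the steps. The isometry argument can thus be restarted in each block. It shows that $R'$ and the used ancillas are an isometric image of $RE$ and the fresh ancillas. Equation~\eqref{eq:reset} and subadditivity then bound the heat of the block by
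\begin{equation}\label{eq:block}
\beta\overline{\mathcal{Q}}\geq S(RE)-S(R').
\end{equation}

Treating $\theta$ as a classical register, we have
\begin{align*}
S(RE)&\geq I(\theta:E)+S(RE|\theta),\\
S(RE|\theta)&\geq S(R|\theta)-2\ln d,\\
I(\theta:E)&\geq\tfrac k2\ln t-C-2\ln d,\\
S(R')&\leq S(R'|\theta)+\ln M .
\end{align*}
The first line is data processing. The second applies the triangle inequality twice to the isometry from $X$ to $XE$. The third combines Eq.~\eqref{eq:record} with the fact that $\rho_E(\theta)$ has rank at most $d^2$. The fourth is the Holevo bound. When Eq.~\eqref{eq:block} is summed over blocks, the terms $S(R|\theta)$ telescope, leaving at least $\frac k2\ln t-\ln M-C$ per block. This exceeds one for $t=C'M^{2/k}$ with a large enough $C'$, which proves the lower bound for every $M\geq1$. In particular, without memory a constant rate of waste is unavoidable.

\emph{Amplifier.--}
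We now return to the amplifier of Ref.~\cite{roulet}. A qubit of frequency $\omega$ is pumped by the flipped vacuum bath $L=\sqrt\gamma\,\sigma_+$ and is coupled to a resonant cavity by $V=ig(\sigma_+a-a^\dg\sigma_-)$. It starts in its ground state, with the cavity empty. The excitation number $N=a^\dg a+\sigma_+\sigma_-$ increases by one at each jump and is otherwise conserved, and $\mathcal{E}=\omega\avg{N}$. The cost found in Ref.~\cite{roulet} is $2\mathcal{E}$ in the steady regime.

Only finitely many levels are reached in $n$ steps, so Eq.~\eqref{eq:exact} applies. The machine and the record are jointly pure, and the minimum over all emulators is
\begin{equation}\label{eq:amp}
\mathcal{W}_\text{min}=\omega\avg{N}+k_BT\,S[\rho(t)] .
\end{equation}
We may let $\tau\to0$ and take $\rho(t)$ to solve the master equation, because the entropy is continuous on states with $\avg{N}\leq\gamma t$~\cite{winter}. The state is block diagonal in $N$, with blocks of size at most two. Its entropy therefore lies within $\ln2$ of the Shannon entropy $h$ of $N$.

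After jump $m\geq1$, the qubit is excited and the cavity holds exactly $m-1$ photons. The waiting times between jumps are thus independent. The first is exponential with rate $\gamma$. The later ones are those of resonance fluorescence~\cite{carmichael}, with densities
\begin{equation*}
w_m(s)=\frac{\gamma g^2m}{\Omega_m^2}\,e^{-\gamma s/2}\sin^2(\Omega_ms),
\end{equation*}
where $\Omega_m^2=g^2m-\gamma^2/16$. Their Laplace transforms are
\begin{equation}
\tilde w_m(z)=\frac{2\gamma g^2m}{(z+\gamma/2)(z^2+\gamma z+4g^2m)} .
\end{equation}
The means are $2/\gamma+\gamma/(4g^2m)$, and the variances are bounded in $m$. Chebyshev's inequality for the time of each jump gives, for $\gamma t\geq1$ and $x\geq1$,
\begin{equation}\label{eq:tail}
\text{Prob}\big(|N-\gamma t/2|>x\sqrt{\gamma t}\big)\leq C/x .
\end{equation}
Since $N$ is also dominated by a Poisson variable of mean $\gamma t$, it follows that $\avg{N}/t\to\gamma/2$.

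To bound $h$ from above, we use its cross entropy with the distribution proportional to $(1+|N-\gamma t/2|/\sqrt{\gamma t})^{-2}$. By Eq.~\eqref{eq:tail}, this is at most $\frac12\ln\gamma t+C$. To bound $h$ from below, note that each waiting-time density is at most $\gamma$, being $\gamma$ times a population. A sum of $m$ independent variables with this property has density at most $\gamma\sqrt{2/m}$~\cite{rudelson}. The event $N=m$ requires jump $m$ to precede $t$ by less than the next waiting time, whose mean is bounded. Hence $\text{Prob}(N=m)\leq C/\sqrt m$, and Eq.~\eqref{eq:tail} gives $h\geq\frac12\ln\gamma t-C$. Altogether,
\begin{equation}
\mathcal{W}_\text{min}=\omega\avg{N}+\tfrac12k_BT\ln(\gamma t)+O(1),
\end{equation}
and the optimal efficiency satisfies
\begin{equation}
1-\frac{\mathcal{E}}{\mathcal{W}_\text{min}}\sim\frac{k_BT}{\omega}\,\frac{\ln\gamma t}{\gamma t}
\end{equation}
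at long times. The same light is produced at asymptotically half the cost of Ref.~\cite{roulet}.

If the qubit instead amplifies a classical field of known frequency, its rotating-frame Hamiltonian is $H_\theta=\nu\sum_a\theta_a\sigma_a$. The amplitude, the phase and the detuning of the qubit are then unknown. This family is stationary, because the Bloch equations contract at a rate of at least $\gamma/2$. It is also identifiable: a transverse field makes $\rho_\theta$ full rank, and only multiples of the identity are Hermitian and commute with $\sigma_+$. The minimal waste is therefore $\frac32k_BT\ln t+O(1)$. With a finite memory the wasted power scales as $M^{-2/3}$, so that it falls by a factor of four for every three memory qubits, up to logarithms.

\emph{Conclusion.--}
A generalized thermal bath can be provided to a closed finite machine for the energy it delivers, plus a logarithm of the running time. The logarithm pays for ignorance of the machine, and its worst-case coefficient is the number of unknown parameters. The constant loss rate of earlier schemes can be traded for memory, at an exchange rate given by Eq.~\eqref{eq:memory}.

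These are fundamental limits, which assume ideal control and ideal resets. They also rely on the machine being closed. If it leaks entropy into an environment of its own, the record in Eq.~\eqref{eq:exact} can have an extensive entropy. The lower bounds in Eqs.~\eqref{eq:law} and \eqref{eq:memory} are proved for exact emulation of extremal steps. We leave open whether the coefficient $k/2$ is also necessary for stationary machines when $T_0>0$, and whether the logarithms in Eq.~\eqref{eq:memory} can be removed.

\end{document}
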